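# First-Order Logical Duality without Cardinal Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awodey and Forssell extended Stone duality to first-order logic by matching theories with topological groupoids of models. Their duality depends on a cardinal bounding the size of the models, it requires an inequality predicate, and its "Stone groupoids" are by definition those that arise from theories.

We prove a duality free of all three restrictions. The 2-category of all small pretoposes is dual to a 2-category of localic groupoids whose objects and morphisms are specified by topological axioms. Boolean pretoposes correspond to the Lindelöf zero-dimensional groupoids which have a soft source map and a base of open subgroupoids with Stone spaces of double cosets. Both statements are restrictions of a duality for theories with countable disjunctions, in which every continuous functor is a morphism. No morphisms are formally inverted.

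The main new step is a descent theorem for soft maps. We also show that locales cannot be replaced by spaces, nor softness by openness.

**AMS classification codes:** 03G30; 18B25; 18C10; 22A22; 54C55.

## Introduction

Stone's theorem has two halves. The first says that a propositional theory, regarded as a Boolean algebra, can be recovered from its space of models. The second says which spaces occur, in words that mention neither logic nor algebra: they are the compact, zero-dimensional Hausdorff spaces. Neither half restricts the size of the theory.

For first-order logic, Awodey and Forssell [1] replace the space of models by a topological groupoid of models and isomorphisms, building on Butz and Moerdijk [2]. Having fixed a cardinal $\kappa$, they construct an adjunction between decidable coherent categories with enough $\kappa$-small models and "weakly coherent" groupoids. It restricts to a biequivalence
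$$\mathbf{BPTop}_\kappa^{\mathrm{op}}\simeq\mathbf{StoneGpd}$$
for Boolean pretoposes, where the right-hand side is defined as the image of the semantic functor. They ask for characterizations of coherent groupoids, of coherent morphisms and of groupoids of models. They also raise the questions of the role of the index set and of a passage to localic groupoids.

Several parts of this picture have been studied. Makkai's duality [3] needs no cardinal, but its semantic objects are large categories equipped with ultraproducts. Forssell [4] removes decidability and characterizes groupoids of models relative to a given functor into a groupoid of sets, still over a fixed index set. Following Joyal and Tierney [5], Moerdijk [6] recovers all toposes from localic groupoids by formally inverting a class of functors. The same device underlies the universal property proved by Manuell and Wrigley [7] and the topological result of Wrigley [8].

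More is known for countable theories. Ben Yaacov [9] attaches to each countable complete theory a Polish groupoid that determines it up to bi-interpretation. Closest to our work is Chen's theorem [10] that countable theories with countable disjunctions are dual to a 2-category of open non-Archimedean quasi-Polish groupoids and continuous functors. See also de Brecht [11] for quasi-Polish categories, and Ye [12] for a duality between a special class of theories and profinite monoids.

We treat theories of arbitrary size, with axioms for the groupoids and with actual functors as morphisms. Call a locale *procountable* if it is Lindelöf and zero-dimensional. Call a map *soft* if it has the lifting property with respect to closed embeddings of procountable locales (Definition 1.2). A *soft groupoid* is a localic groupoid with a procountable locale of objects, a $\sigma$-coherent locale of arrows, a soft source map, and a base of open subgroupoids at the identities. We prove the biequivalences
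$$\sigma\mathbf{PTop}^{\mathrm{op}}\simeq\mathbf{SoftGpd},\qquad \mathbf{PTop}^{\mathrm{op}}\simeq\mathbf{CohSoftGpd},\qquad \mathbf{BPTop}^{\mathrm{op}}\simeq\mathbf{LocStoneGpd}$$
(Theorems 2.2, 2.8 and 2.10). On the left stand all small $\sigma$-pretoposes, all small pretoposes and all small Boolean pretoposes. The first 2-category on the right is full in localic groupoids. The other two are cut out of it by conditions on double cosets. These conditions apply equally to open topological groupoids, where they give the characterization of coherent groupoids and morphisms requested in [1].

The difficulty lies in showing that an interpretation is induced by a functor. This amounts to finding a section of a certain principal bundle. In the countable setting of [10], openness and Michael's selection theorem [13] suffice. In general they do not, even for profinite groupoids (Proposition 2.13). We prove instead that softness descends along open surjections of procountable locales (Theorem 1.5), so that an axiom about the source map controls the bundles as well. Soft maps come from the theory of absolute extensors developed by Shchepin and Chigogidze (see [14]). Our proof adapts Haydon's decomposition of Dugundji spaces [15], in the way that Kaplansky's decomposition is used by Raynaud and Gruson to descend projectivity of modules [16].

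Our groupoids are not those of [1], and a change is unavoidable: no representation of the classifying toposes by topological groupoids can dispense with the cardinal (Proposition 2.12). Stone spaces, profinite groups and the automorphism groups of $\aleph_0$-categorical structures nevertheless belong to our duality as they stand.

The first part of the paper constructs a soft groupoid of models for each theory and shows that every soft groupoid is a groupoid of models. The second derives the adjunction and the three dualities, and then tests the hypotheses.

## 1 Localic Representation

We work in ZFC. Toposes are Grothendieck toposes, their pullbacks are pseudo-pullbacks, and a locale is identified with its topos of sheaves. "Small" means essentially small, and all 2-cells are invertible. Point notation in a locale refers to generalized points. Our general reference is [17].

### 1.1 Theories, Toposes, and Locales

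Pretoposes represent coherent theories, and Boolean pretoposes represent classical first-order theories. A *$\sigma$-pretopos* is a pretopos with disjoint, pullback-stable countable sums, and a *$\sigma$-functor* is a pretopos functor preserving these sums. Small $\sigma$-pretoposes represent the geometric theories, of any size, in which all disjunctions are countable. By Morleyization these include all theories in $L_{\omega_1\omega}$.

The classifying topos $\mathbf{Set}[\mathcal P]$ of a small pretopos (respectively $\sigma$-pretopos) consists of the sheaves for finite (respectively countable) epimorphic families. The Yoneda embedding preserves the relevant structure. Geometric morphisms into $\mathbf{Set}[\mathcal P]$ correspond to structure-preserving functors out of $\mathcal P$ (see [17, D3] and [18]).

An object of a topos is *Lindelöf* if each of its covers has a countable subcover. A *Lindelöf site* for a topos $\mathcal E$ is a small generating full subcategory $\mathcal C$ of Lindelöf objects, closed under finite limits. Given one, the Lindelöf objects are the quotients of countable sums of objects of $\mathcal C$, so they are closed under finite products.

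Call $A$ *$\sigma$-coherent* if it is Lindelöf and any two maps from a Lindelöf object into $A$ have a Lindelöf equalizer. It suffices to test maps from objects of $\mathcal C$. Write $\mathcal E_\sigma$ for the full subcategory of $\sigma$-coherent objects. We record the countable version of a familiar fact about coherent toposes.

**Lemma 1.1.** *The category $\mathcal E_\sigma$ is the closure of $\mathcal C$ under finite limits, countable sums and quotients of equivalence relations. It is a small $\sigma$-pretopos, and $\mathcal E\simeq\mathbf{Set}[\mathcal E_\sigma]$.*

*Proof.* It contains $\mathcal C$. It is closed under Lindelöf subobjects, and under finite products, by equalizing one coordinate at a time. So it is closed under finite limits. It is closed under countable sums because complemented subobjects of Lindelöf objects are Lindelöf.

Let $R$ be an equivalence relation on $A$, with both in $\mathcal E_\sigma$. Two maps from a Lindelöf object $B$ to $A/R$ lift to $A$ on a Lindelöf cover $B'$ of $B$. Their equalizer is an image of $B'\times_{A\times A}R$, which is the equalizer of two maps $B'\times R\to A\times A$. Hence $A/R\in\mathcal E_\sigma$.

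Conversely, any $A\in\mathcal E_\sigma$ is a quotient of a countable sum $B$ of objects of $\mathcal C$. The kernel pair is Lindelöf, so it is the image in $B\times B$ of another such sum. The last assertion is the comparison lemma. ∎

In particular, $\mathbf{Set}[\mathcal P]_\sigma\simeq\mathcal P$ for a $\sigma$-pretopos $\mathcal P$. A geometric morphism between toposes with Lindelöf sites is called *$\sigma$-coherent* if its inverse image preserves $\sigma$-coherent objects. By the lemma, this can be checked on a Lindelöf site.

A locale is *$\sigma$-coherent* if its Lindelöf opens form a base closed under finite meets, including the empty meet. A map of such locales is $\sigma$-coherent exactly when it pulls Lindelöf opens back to Lindelöf opens. The resulting category $\sigma\mathbf{Loc}$ is dual to that of $\sigma$-frames, through the free functor from $\sigma$-frames to frames [19]. This has two consequences.

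- The category $\sigma\mathbf{Loc}$ has all limits, computed as in locales.
- A locale presented by generators and relations involving only countable joins is $\sigma$-coherent. A map into it from a $\sigma$-coherent locale is $\sigma$-coherent if and only if the generators pull back to Lindelöf opens.

An *enumeration* of a sheaf is a covering sequence of sections with Lindelöf domains. A sheaf on a $\sigma$-coherent locale is $\sigma$-coherent if and only if it has an enumeration and any two sections with Lindelöf domains agree on a Lindelöf open.

In a procountable locale, every open cover is refined by a countable partition into clopens, and the Lindelöf opens are the countable joins of clopens. Such a locale is therefore $\sigma$-coherent, as is every map into it from a $\sigma$-coherent locale. Procountable locales have closed diagonals and are closed under limits and closed sublocales. They are exactly the closed sublocales of the localic powers $\mathbb N^I$ [20].

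Finally, we use the following facts about open maps ([5]; [17, C3.1, C5.1]).

- **(O1)** Open maps and open surjections, of locales or toposes, are stable under composition and pullback. For locales, images of opens along open maps commute with pullback. Hence the pullback of a dense map along an open map is dense.
- **(O2)** If $gf$ is open and $f$ is surjective, then $g$ is open.
- **(O3)** If $X\to\mathcal E$ is an open surjection from a locale, then $\mathcal E$ is the topos of equivariant sheaves on the localic groupoid $X\times_{\mathcal E}X\rightrightarrows X$.

### 1.2 Soft Maps

**Definition 1.2.** A map $f:R\to Y$ in $\sigma\mathbf{Loc}$ is *soft* if every commutative square
$$\begin{array}{ccc}Z_0&\longrightarrow&R\\ \downarrow&&\downarrow\\ Z&\longrightarrow&Y\end{array}$$
in $\sigma\mathbf{Loc}$, with $Z$ procountable and $Z_0$ a closed sublocale of $Z$, has a diagonal filler in $\sigma\mathbf{Loc}$.

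Like any class defined by a lifting property, soft maps are closed in $\sigma\mathbf{Loc}$ under composition, pullback, products and retracts. They are also closed under transfinite composition, that is, limits of continuous well-ordered inverse sequences. Taking $Z_0$ empty shows that a soft map with procountable codomain has a section.

Any map $R\to Y$ of procountable locales factors through a closed embedding $R\subseteq Y\times\mathbb N^I$, obtained by combining its graph with a closed embedding $R\subseteq\mathbb N^I$.

**Lemma 1.3.** *Let $Y$ be procountable and $R\subseteq Y\times\mathbb N^I$ closed. Then $R\to Y$ is soft if and only if $R$ is a retract of $Y\times\mathbb N^I$ over $Y$. In that case it is an open surjection.*

*Proof.* Given $h:Z_0\to\mathbb N$, let $W_n$ be the largest open of $Z$ restricting to $h^{-1}(n)$. A partition refining the cover $(W_n)$ extends $h$. So $\mathbb N\to1$ is soft, and hence so are $Y\times\mathbb N^I\to Y$ and its retracts.

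Conversely, softness applied to $Z_0=R$ and $Z=Y\times\mathbb N^I$ gives a retraction. The last assertion follows from (O2), since $Y\times\mathbb N^I\to Y$ is an open surjection. ∎

For countable $I$ the last assertion has a converse. It is a localic form of the zero-dimensional selection theorem [13].

**Lemma 1.4.** *Let $Y$ be procountable, $I$ countable, and $R\subseteq Y\times\mathbb N^I$ closed. If $R\to Y$ is an open surjection, then it is soft.*

*Proof.* We may take $I=\mathbb N$ and, after pulling back, $Y=Z$. Let $h:Z_0\to\mathbb N^{\mathbb N}$ have its graph in $R$. For a finite sequence $u$, write $[u]$ for the corresponding basic open of $\mathbb N^{\mathbb N}$. Let $V_u$ be the image in $Z$ of $R\wedge(Z\times[u])$. Then $V_\emptyset=Z$ and $V_u=\bigvee_nV_{un}$. Let $W_u$ be the largest open of $Z$ restricting to $h^{-1}[u]$.

Starting from $C_\emptyset=Z$, we construct clopens $C_u\le V_u$ such that $C_u\wedge Z_0=h^{-1}[u]$ and the $C_{un}$ partition $C_u$. Given $C_u$, we have
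$$C_u\le\bigvee_n(V_{un}\wedge W_{un}),$$
as one checks separately on $Z_0$ and on its open complement. Choose a partition of $C_u$ with $C_{un}\le V_{un}\wedge W_{un}$. Then $C_{un}\wedge Z_0\le h^{-1}[un]$, and equality holds because both families partition $h^{-1}[u]$.

The $C_u$ define an extension $Z\to\mathbb N^{\mathbb N}$ of $h$. If $U\times[u]$ is disjoint from $R$, then $U\wedge V_u=0$, and so $U\wedge C_u=0$. The graph of the extension therefore lies in the closed sublocale $R$. ∎

**Theorem 1.5.** *Let $f:R\to Y$ and $p:Y'\to Y$ be maps of procountable locales, with $p$ an open surjection. If the pullback $R'\to Y'$ of $f$ along $p$ is soft, then $f$ is soft.*

*Proof.* Embed $R$ as a closed sublocale of $Y\times\mathbb N^I$. By Lemma 1.3 there is an idempotent $r$ on $Y'\times\mathbb N^I$, over $Y'$, with image $R'$. Let $r_i:Y'\times\mathbb N^I\to\mathbb N$ be its $i$-th coordinate. Each $r_i^{-1}(n)$ is Lindelöf, hence a countable join of basic opens. So $r_i$ factors through $Y'\times\mathbb N^{S(i)}$ for some countable $S(i)\subseteq I$.

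Call $J\subseteq I$ *saturated* if $S(i)\subseteq J$ for all $i\in J$. Unions of saturated sets are saturated, and each element of $I$ lies in a countable saturated set.

Let $J$ be saturated, and let $\pi_J:Y'\times\mathbb N^I\to Y'\times\mathbb N^J$ be the projection. There is a unique $r_J$ with $r_J\pi_J=\pi_Jr$, and it is idempotent. Its fixed sublocale $F_J$ is closed, and $\pi_J$ maps $R'$ onto $F_J$.

Let $R_J$ be the closure of the image of $R$ in $Y\times\mathbb N^J$. The map $R\to R_J$ is dense, so by (O1) the map $R'\to Y'\times_YR_J$ is dense. It follows that
$$F_J=Y'\times_YR_J .$$
In particular, $F_J\to R_J$ is an open surjection. Also $R_\emptyset=Y$, since $F_\emptyset=Y'$.

Now let $J\subseteq K$ be saturated. The map $F_K\to F_J$ is a retract of the projection $Y'\times\mathbb N^K\to Y'\times\mathbb N^J$. It is therefore soft, and so an open surjection. The composite $F_K\to F_J\to R_J$ equals $F_K\to R_K\to R_J$. By (O2), $R_K\to R_J$ is an open surjection. Moreover, $R_K$ is closed in $R_J\times\mathbb N^{K\setminus J}$. If $K\setminus J$ is countable, Lemma 1.4 shows that $R_K\to R_J$ is soft.

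Choose a continuous well-ordered chain of saturated sets $J_\alpha$, running from $\emptyset$ to $I$, with countable successive differences. At a limit ordinal $\lambda$ we have
$$R_{J_\lambda}=\varprojlim_{\alpha<\lambda}R_{J_\alpha}.$$
Indeed, the complement of $R_{J_\lambda}$ is the join of the basic opens missing the image of $R$. Each of these comes from some stage $\alpha<\lambda$, where it misses $R_{J_\alpha}$. Thus $f:R_I\to R_\emptyset$ is a transfinite composite of soft maps. ∎

The soft maps that we need all come from the next lemma.

**Lemma 1.6.** *Let $Z$ be procountable, $Z_0\subseteq Z$ closed, and $A$ a sheaf on $Z$ which has an enumeration. Every enumeration of $A|_{Z_0}$ extends, term by term, to an enumeration of $A$. If its terms have clopen domains, their extensions can be chosen to have clopen domains.*

*Proof.* Let $a$ be a section of $A|_{Z_0}$ over a Lindelöf open $U$. Locally $a$ is a restriction of a section of $A$. So there are countably many clopens of $Z$, whose restrictions to $Z_0$ have join $U$, carrying sections that restrict to $a$. Making these clopens disjoint and gluing gives an extension $\tilde a$ with Lindelöf domain. If $U$ is clopen in $Z_0$, it is closed in $Z$, and we can shrink this domain to a clopen containing $U$.

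Index the given enumeration by $\mathbb N\times\mathbb N$, and extend its terms in this way to sections $\tilde a_{k,j}$. They generate a subsheaf $B\subseteq A$ that agrees with $A$ over $Z_0$. Let $(b_k)$ be an enumeration of $A$ with clopen domains $V_k$. Since $V_k\le b_k^{-1}(B)\vee(Z\setminus Z_0)$, there is a clopen $D_k\le V_k$, disjoint from $Z_0$, such that $b_k$ lies in $B$ off $D_k$.

Off $D_k$, put $a'_{k,j}=\tilde a_{k,j}$. On $D_k$, put
$$a'_{k,0}=b_k,\qquad a'_{k,j+1}=\tilde a_{k,j}.$$
These sections cover $B$ and each $b_k|_{D_k}$, so they cover $A$. Nothing has changed over $Z_0$. ∎

**Lemma 1.7.** *For every $\sigma$-coherent locale $R$ there is a soft open surjection $q:\tilde R\to R$ with $\tilde R$ procountable. Consequently, every soft map with procountable codomain is an open surjection.*

*Proof.* Let $\Sigma$ be the Sierpiński space, and let $w:2^{\mathbb N}\to\Sigma$ classify the set of nonzero sequences. A $\sigma$-coherent map $Z\to\Sigma$ is a Lindelöf open $U$. A lifting of it along $w$ is an enumeration of the subterminal sheaf $U$ with clopen domains. By Lemma 1.6, $w$ is soft, and so is every power $w^I$. The powers of $2^{\mathbb N}$ and $\Sigma$ are spatial, and $w^I$ is an open surjection of spaces, hence of locales.

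The set $I$ of Lindelöf opens of $R$ gives a $\sigma$-coherent embedding $R\to\Sigma^I$. Let $q$ be the pullback of $w^I$ along it. Its domain is $\sigma$-coherent and is a sublocale of $(2^{\mathbb N})^I$, so it is procountable.

For the last assertion, apply Lemma 1.3 to $fq$, and then use (O2). ∎

### 1.3 Soft Groupoids and their Sheaves

Let $G=(G_1\rightrightarrows G_0)$ be a localic groupoid with source, target and identity maps $s,t,e$. It is *open* if $s$ is open, in which case composition is open too. We write $VW$ for the open of composites $g\circ h$ with $g\in V$ and $h\in W$. An *open subgroupoid* is an open $N\le G_1$ closed under composition and inverses. Its domain is $N_0=e^{-1}N=s(N)$.

For open $G$ we recall the following from [6, §§3–6]. The equivariant sheaves form a topos $\operatorname{Sh}(G)$, and forgetting the action defines an open surjection $\pi:G_0\to\operatorname{Sh}(G)$.

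Each open subgroupoid $N$ gives an equivariant sheaf
$$G/N=s^{-1}(N_0)/N.$$
The quotient map is an open surjection, with kernel pair $\{(g,h):g^{-1}h\in N\}$. The identities give a section $c_N$ of $G/N$ over $N_0$, whose stabilizer is $N$. Conversely, the stabilizer of any local section $a$ of an equivariant sheaf is an open subgroupoid $N_a$, and $G/N_a$ is the subobject $G\cdot a$ generated by $a$.

Call a family $\mathcal B$ of open subgroupoids *cofinal* if
$$N_0=\bigvee\{M_0:M\in\mathcal B,\ M\le N\}$$
for every open subgroupoid $N$. The sheaves $G/M$ with $M\in\mathcal B$ then generate $\operatorname{Sh}(G)$.

**Definition 1.8.** A family $\mathcal B$ of open subgroupoids is a *base at the identities* if, for every open $W\le G_1$,
$$e^{-1}W=\bigvee\{N_0:N\in\mathcal B,\ N\le W\}.$$
A localic groupoid $G$ is *soft* if:

- **(S1)** $G_0$ is procountable and $G_1$ is $\sigma$-coherent;
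- **(S2)** $s:G_1\to G_0$ is soft;
- **(S3)** the open subgroupoids form a base at the identities.

Let $\mathbf{SoftGpd}$ be the 2-category of soft groupoids, all continuous functors and all continuous natural transformations.

Soft groupoids are open, by Lemma 1.7. For any localic groupoid $H$ with $H_0$ procountable, let $\operatorname{Form}(H)$ be the category of equivariant sheaves whose underlying sheaf on $H_0$ is $\sigma$-coherent. It is a small $\sigma$-pretopos, since finite limits and colimits are computed on underlying sheaves.

**Lemma 1.9.** *If $G$ is soft, then $\operatorname{Form}(G)$ is a Lindelöf site for $\operatorname{Sh}(G)$. Hence $\operatorname{Form}(G)=\operatorname{Sh}(G)_\sigma$ and $\operatorname{Sh}(G)\simeq\mathbf{Set}[\operatorname{Form}(G)]$.*

*Proof.* The objects of $\operatorname{Form}(G)$ are Lindelöf, so by Lemma 1.1 we need only show that they generate.

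If $W,W'\le G_1$ are Lindelöf, then so is $WW'$, being an image of $W\times_{G_0}W'$. Thus $W$ generates the Lindelöf open subgroupoid $\bigvee_{n\ge1}(W\vee W^{-1})^n$. Such subgroupoids are therefore cofinal.

Let $N$ be one of them. Then $N_0$, $s^{-1}(N_0)$ and the total locale of $G/N$ are Lindelöf. Any two Lindelöf opens of $G/N$ are the images of Lindelöf opens $W,W'\le s^{-1}(N_0)$. Their meet is the image of $W\wedge W'N$, so it is Lindelöf. Hence $G/N\in\operatorname{Form}(G)$. ∎

### 1.4 Groupoids of Models

Let $\mathcal E$ have a Lindelöf site $\mathcal C$. Let $y:Y\to\mathcal E$ and $z:Z\to\mathcal E$ be $\sigma$-coherent morphisms from $\sigma$-coherent locales. We think of them as families of countable models. The pullback $Y\times_{\mathcal E}Z$ then classifies isomorphisms from a member of the first family to a member of the second.

For $A\in\mathcal E$ and local sections $a$ of $y^*A$ and $b$ of $z^*A$, write $\langle a\mapsto b\rangle$ for the open on which both are defined and the isomorphism carries $a$ to $b$.

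**Lemma 1.10.** *The pullback $Y\times_{\mathcal E}Z$ is a $\sigma$-coherent locale. The opens $\langle a\mapsto b\rangle$ with $A\in\mathcal C$ form a base for it. A map into it from a $\sigma$-coherent locale is $\sigma$-coherent if and only if its components in $Y$ and $Z$ are.*

*Proof.* For each $A\in\mathcal C$, choose enumerations $(a_m)$ of $y^*A$ and $(b_n)$ of $z^*A$. The pullback is presented over $Y\times Z$ by generators $\langle a_m\mapsto b_n\rangle$, with relations saying that these describe a bijection for each $A$, natural in $A$. The relations involve countable joins, together with the opens on which sections with Lindelöf domains agree. Those opens are Lindelöf. So the locale and its projections are $\sigma$-coherent.

Under a map with $\sigma$-coherent components, a generator pulls back to the open on which two sections of a $\sigma$-coherent sheaf agree. These sections have Lindelöf domains, so that open is Lindelöf.

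Finally, opens of $Y$ and $Z$ pull back to opens $\langle a\mapsto b\rangle$ with $A=1$, and
$$\langle a\mapsto b\rangle\wedge\langle a'\mapsto b'\rangle=\langle(a,a')\mapsto(b,b')\rangle .$$
So these opens form a base. ∎

**Proposition 1.11.** *For every small $\sigma$-pretopos $\mathcal P$ there is a soft groupoid $\operatorname{Mod}(\mathcal P)$ such that*
$$\operatorname{Sh}(\operatorname{Mod}(\mathcal P))\simeq\mathbf{Set}[\mathcal P],\qquad\operatorname{Form}(\operatorname{Mod}(\mathcal P))\simeq\mathcal P .$$

*Proof.* Put $\mathcal E=\mathbf{Set}[\mathcal P]$, and assume that the objects of $\mathcal P$ form a set. We start from the Joyal–Tierney cover [5], in the many-sorted form described in [21]. Let $E$ classify the models $M$ of $\mathcal P$ equipped with a partial surjection $\mathbb N\rightharpoonup M(A)$ for each object $A$.

This is a locale, with generators "$m$ and $n$ name the same element of $M(A)$" and "$M(f)$ sends the element named $m$ to the element named $n$". Existential quantifiers in the axioms become joins over $\mathbb N$, so all joins in the presentation are countable. Thus $E$ and $E\to\mathcal E$ are $\sigma$-coherent. A $\sigma$-coherent map $Z\to E$ amounts, up to unique isomorphism, to a $\sigma$-coherent morphism $z:Z\to\mathcal E$ with an enumeration of $z^*A$ for each $A\in\mathcal P$.

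The morphism $E\to\mathcal E$ is an open surjection, for the usual reason. As a locale in $\mathcal E$, it is presented on the inhabited poset of finite partial namings. For each element, a naming is covered by its extensions which name that element. These covers are inhabited, because an unused name is always available.

By Lemma 1.7, choose a soft open surjection $q:X\to E$ with $X$ procountable. Let $\operatorname{Mod}(\mathcal P)$ be the groupoid $G=(X\times_{\mathcal E}X\rightrightarrows X)$. By (O3), $\operatorname{Sh}(G)\simeq\mathcal E$.

Lemma 1.10 gives (S1). For (S3), note that $e^{-1}\langle a\mapsto b\rangle$ is the open $U$ on which $a=b$. The open $\langle a|_U\mapsto a|_U\rangle$ is a subgroupoid with domain $U$, contained in $\langle a\mapsto b\rangle$.

For (S2), write $M_x$ for the family of models determined by a map $x$ into $X$ or $E$. A lifting problem for $s$ consists of maps $x:Z\to X$ and $x_0':Z_0\to X$, and an isomorphism $\theta_0:M_x|_{Z_0}\cong M_{x_0'}$. Transport the enumerations of $M_{x_0'}$ along $\theta_0$, and extend them by Lemma 1.6 to enumerations of the sheaves $M_x(A)$. This gives a $\sigma$-coherent map $z:Z\to E$ extending $qx_0'$, with an isomorphism $\theta:M_x\cong M_z$ extending $\theta_0$. Since $q$ is soft, $z$ lifts to a map $x':Z\to X$ extending $x_0'$. Then $(x,x',\theta):Z\to G_1$ solves the lifting problem, and it is $\sigma$-coherent by Lemma 1.10.

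The last equivalence now follows from Lemma 1.9. ∎

### 1.5 The Representation Theorem

We now show that an arbitrary soft groupoid $G$ behaves like the one just constructed. Put $\mathcal E=\operatorname{Sh}(G)$. The first step is that $G$ contains all isomorphisms between the models that it parametrizes. This combines an argument of Moerdijk [22] with the closed subgroupoid theorem of Johnstone [23], and the quasi-Polish case is in [10]. We include a direct proof.

**Proposition 1.12.** *If $G$ is soft, the canonical map $j:G_1\to K=G_0\times_{\mathcal E}G_0$ is an isomorphism.*

*Proof.* The groupoid $K\rightrightarrows G_0$ is open by (O1), and $j$ is a functor.

We first show that $j$ is an embedding. Let $W\le G_1$ be open. Its inverse image under composition is a join of boxes $V\times_{G_0}V'$ with $VV'\le W$. Pull back along $g\mapsto(g,esg)$ and use (S3). This shows that $W$ is a join of opens $V\wedge s^{-1}(N_0)$, where $N$ is an open subgroupoid with $VN\le W$. Since $V\wedge s^{-1}(N_0)\le VN$, the open $W$ is the join of these $VN$. Each $VN$ is the inverse image of an open of $G/N$. It is therefore a join of opens $j^{-1}\langle c_N\mapsto b\rangle$, as required.

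Next we claim that
$$t(j^{-1}V)=t(V)\quad\text{for every open }V\le K.\tag{1}$$
It suffices to take $V=\langle a\mapsto b\rangle$. The left side is then $b^{-1}(G\cdot a)$. Now $G\cdot a$ is a subobject in $\mathcal E$, so it is preserved by the arrows of $K$. Hence $t(V)\le b^{-1}(G\cdot a)$. The reverse inequality is trivial.

Let $L$ be the locale of pairs $(k,l)$ of arrows of $K$ with a common target, and let $p(k,l)=k$. Consider the sublocales
$$L_1=\{(k,l):l\in G_1\},\qquad L_2=\{(k,l):k^{-1}l\in G_1\}.$$
Regard $G_1\subseteq K$ as an inclusion over $G_0$ by means of $t$. Then $L_1\subseteq L$ is its pullback along $t:K\to G_0$. In the coordinates $(k,k^{-1}l)$, the inclusion $L_2\subseteq L$ is its pullback along $s:K\to G_0$. By (1) and (O1), applied to boxes, $p(V\wedge L_i)=p(V)$ for every open $V\le L$.

So $V\wedge L_i\le p^{-1}U$ implies $V\le p^{-1}U$. In other words, each $p^{-1}U$ is fixed by the nuclei of both $L_1$ and $L_2$, and hence by the nucleus of $L_1\wedge L_2$. As $p^{-1}$ is injective, the map $p:L_1\wedge L_2\to K$ is surjective. It factors through $G_1$, because $k=l(k^{-1}l)^{-1}$. Thus the embedding $j$ is surjective. ∎

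The second step is that $G$ contains every family of countable models over a procountable base. Here the descent theorem is used.

**Theorem 1.13.** *Let $G$ be a soft groupoid and $Y$ a procountable locale. The functor $x\mapsto\pi x$ is an equivalence from the groupoid*
$$\mathbf{Loc}(Y,G_1)\rightrightarrows\mathbf{Loc}(Y,G_0)$$
*to the groupoid of $\sigma$-coherent geometric morphisms $Y\to\operatorname{Sh}(G)$. The latter is equivalent to the groupoid of $\sigma$-functors $\operatorname{Form}(G)\to\operatorname{Sh}(Y)_\sigma$.*

*Proof.* The last sentence follows from Lemma 1.9, and the functor is full and faithful by Proposition 1.12.

Let $y:Y\to\mathcal E$ be $\sigma$-coherent, and put $R=Y\times_{\mathcal E}G_0$. We must find a section of $R\to Y$. This map is $\sigma$-coherent by Lemma 1.10. It is an open surjection, being a pullback of $\pi$. Choose $q:\tilde R\to R$ as in Lemma 1.7. The composite $f:\tilde R\to Y$ is an open surjection of procountable locales.

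The pullback of $f$ along itself factors in $\sigma\mathbf{Loc}$ as
$$\tilde R\times_Y\tilde R\longrightarrow\tilde R\times_YR\longrightarrow\tilde R .$$
The first map is a pullback of $q$, so it is soft. For the second, note that $yf$ is isomorphic to the composite $\tilde R\to R\to G_0\to\mathcal E$. By Proposition 1.12,
$$\tilde R\times_YR\;\cong\;\tilde R\times_{\mathcal E}G_0\;\cong\;\tilde R\times_{G_0}G_1$$
over $\tilde R$. So the second map is a pullback of $s$, and it too is soft.

By Theorem 1.5, $f$ is soft. It therefore has a section, and composing this with $q$ gives a section of $R\to Y$. ∎

## 2 Duality

Theorem 1.13 describes maps from a locale into a soft groupoid. We extend it to maps from a groupoid, which gives the adjunction and the first duality. We then determine which groupoids and functors belong to finitary logic.

### 2.1 The Syntax-Semantics Adjunction

Let $\mathbf{pcGpd}$ be the full sub-2-category of localic groupoids whose locale of objects is procountable. Every map of procountable locales is $\sigma$-coherent. So each functor $f:H\to G$ in $\mathbf{pcGpd}$ induces a $\sigma$-functor $f^*:\operatorname{Form}(G)\to\operatorname{Form}(H)$, and we obtain a pseudofunctor
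$$\operatorname{Form}:\mathbf{pcGpd}\to\sigma\mathbf{PTop}^{\mathrm{op}}.$$

**Proposition 2.1.** *For $G$ soft and $H$ in $\mathbf{pcGpd}$, the functor*
$$\mathbf{pcGpd}(H,G)\to\sigma\mathbf{PTop}(\operatorname{Form}(G),\operatorname{Form}(H)),\qquad f\mapsto f^*,$$
*is an equivalence of groupoids.*

*Proof.* A $\sigma$-functor $F:\operatorname{Form}(G)\to\operatorname{Form}(H)$ consists of two things. The first is a $\sigma$-functor $F_0:\operatorname{Form}(G)\to\operatorname{Sh}(H_0)_\sigma$. The second is a natural isomorphism $s^*F_0\cong t^*F_0$ over $H_1$, satisfying the unit and cocycle conditions.

By Theorem 1.13, we may replace $F$ by an isomorphic functor with $F_0=f_0^*\pi^*$ for some $f_0:H_0\to G_0$. The isomorphism over $H_1$ is then a map
$$f_1:H_1\to G_0\times_{\operatorname{Sh}(G)}G_0\cong G_1$$
lying over $f_0\times f_0$. The unit and cocycle conditions say that $f=(f_0,f_1)$ is a functor. By construction $f^*\cong F$.

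Likewise, an isomorphism $f^*\cong g^*$ is an isomorphism $f_0^*\pi^*\cong g_0^*\pi^*$ commuting with the actions of $H$. By Proposition 1.12, this is exactly a natural transformation $H_0\to G_1$ from $f$ to $g$. ∎

**Theorem 2.2.** *The pseudofunctor $\operatorname{Form}$ has a right biadjoint $\operatorname{Mod}$,*
$$\mathbf{pcGpd}(H,\operatorname{Mod}(\mathcal P))\simeq\sigma\mathbf{PTop}(\mathcal P,\operatorname{Form}(H)).$$
*Every component of the counit is an equivalence. The unit at $H$ is an equivalence if and only if $H$ is equivalent to a soft groupoid. In particular, there is a biequivalence*
$$\sigma\mathbf{PTop}^{\mathrm{op}}\simeq\mathbf{SoftGpd}.$$

*Proof.* By Propositions 1.11 and 2.1, the equivalence $\mathcal P\simeq\operatorname{Form}(\operatorname{Mod}(\mathcal P))$ is a biuniversal arrow. So $\operatorname{Mod}$ extends to a right biadjoint, with these equivalences as counit. The same two propositions show that the restriction of $\operatorname{Form}$ to soft groupoids is a biequivalence.

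By a triangle identity, $\operatorname{Form}$ sends each unit component to an equivalence. Hence the unit is an equivalence at soft groupoids, and so at groupoids equivalent to them. The converse holds because $\operatorname{Mod}$ takes soft values. ∎

**Remark 2.3.** As in [1], there is a dualizing object, which here is the category of countable sets. As a $\sigma$-pretopos it is $\operatorname{Form}(1)$, so the points of $\operatorname{Mod}(\mathcal P)$ are the models of $\mathcal P$ in countable sets. As a groupoid it is $\mathbb S=\operatorname{Mod}(\mathcal O)$, where $\mathcal O$ is the free $\sigma$-pretopos on one object. The functors $H\to\mathbb S$ are, up to isomorphism, the objects of $\operatorname{Form}(H)$.

### 2.2 Coherent Groupoids

Up to and including Proposition 2.7, the groupoids need only be open. They may be either localic or topological, since the sheaves $G/N$ have the same description in the topological case [1, §2.1].

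A frame is *coherent* if its compact elements generate it and are closed under finite meets, including the empty meet. It is *Stone* if it is compact and generated by complemented elements. These are the frames of opens of spectral spaces and of Stone spaces, respectively.

**Definition 2.4.** Let $f:H\to G$ be a functor, and let $M$ and $N$ be open subgroupoids of $H$ and $G$. On
$$\{(y,g)\;:\;y\in M_0,\ sg\in N_0,\ tg=f_0y\}$$
let $M$ act by $h\cdot(y,g)=(th,f_1(h)g)$, and let $N$ act by $(y,g)\cdot n=(y,gn)$. The *double-coset frame* $D_f(M,N)$ is the frame of opens invariant under both actions.

When $f$ is the identity we write $D(M,N)$. This is the frame of opens $W\le t^{-1}M_0\wedge s^{-1}N_0$ with $MWN=W$.

A *coherent family* for $G$ is a cofinal family $\mathcal B$ of open subgroupoids, containing $G_1$, such that $D(M,N)$ is coherent for all $M,N\in\mathcal B$. A groupoid is *coherent* if it has such a family. A functor $f:H\to G$ between groupoids with coherent families $\mathcal A$ and $\mathcal B$ is *coherent* if $D_f(M,N)$ is coherent for all $M\in\mathcal A$ and $N\in\mathcal B$.

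Proposition 2.7 will show that the last notion does not depend on the families. The use of double cosets comes from [1], where their compactness characterizes weak coherence, and where the next lemma is proved for the identity functor of a topological groupoid.

**Lemma 2.5.** $D_f(M,N)\cong\operatorname{Sub}(H/M\times f^*(G/N))$.

*Proof.* Let $A\in\operatorname{Sh}(H)$. The section $c_M$ identifies $A|_{M_0}$ with an open of $H/M\times A$ whose translates cover. An arrow carries $c_M(y)$ to $c_M(y')$ exactly when it lies in $M$. So restriction identifies the subobjects of $H/M\times A$ with the $M$-invariant opens of $A|_{M_0}$.

For $A=f^*(G/N)$, the locale in Definition 2.4 maps onto $A|_{M_0}$ by a pullback of the open quotient map $s^{-1}(N_0)\to G/N$. The opens of $A|_{M_0}$ are therefore its $N$-invariant opens. ∎

Recall that an object is *coherent* if it is compact and every map into it from a compact object has a compact kernel pair. A topos is coherent if it has a small generating full subcategory of compact objects closed under finite limits. Its coherent objects then form a pretopos, of which it is the classifying topos. Every small pretopos arises in this way [17, D3.3].

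**Lemma 2.6.** *Let $\mathcal G$ be a generating set for a topos $\mathcal E$, with $1\in\mathcal G$. Suppose that $\operatorname{Sub}(A\times B)$ is coherent for all $A,B\in\mathcal G$. Then $\mathcal E$ is coherent. An object $C$ is coherent if and only if $\operatorname{Sub}(A\times C)$ is coherent for all $A\in\mathcal G$.*

*Proof.* The generators and their binary products are compact. So the compact objects are the quotients of finite sums of generators, and they are closed under finite products.

Call $C$ *good* if it is compact and any two maps from a compact object into $C$ have a compact equalizer. It suffices to test maps from generators. Suppose that $\operatorname{Sub}(A\times C)$ is coherent for all $A\in\mathcal G$. Taking $A=1$ shows that $C$ is compact. The equalizer of two maps $A\to C$ is isomorphic to the meet of their graphs, which are compact subobjects of $A\times C$. Hence $C$ is good. In particular, the generators are good.

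As in Lemma 1.1, good objects are closed under finite limits. So $\mathcal E$ is coherent. Good objects are coherent, since the kernel pair of $B\to C$ is the equalizer of two maps $B\times B\to C$. Conversely, if $C$ is coherent then so is $A\times C$, and its frame of subobjects is coherent. ∎

Write $\operatorname{Coh}(G)$ for the category of coherent objects of $\operatorname{Sh}(G)$.

**Proposition 2.7.** *Let $G$ and $H$ be open groupoids, both localic or both topological.*

1. *The topos $\operatorname{Sh}(G)$ is coherent if and only if $G$ is coherent.*
2. *Let $\mathcal B$ be a coherent family for $G$. Then $\operatorname{Coh}(G)$ is Boolean if and only if $D(M,N)$ is Stone for all $M,N\in\mathcal B$.*
3. *A functor $f:H\to G$ of coherent groupoids is coherent if and only if $f^*$ preserves coherent objects. If $\operatorname{Coh}(G)$ is Boolean, this holds if and only if $D_f(H_1,N)$ is compact for all $N\in\mathcal B$.*

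*Proof.* (1) Given a coherent family $\mathcal B$, apply Lemmas 2.5 and 2.6 to the generators $G/N$ with $N\in\mathcal B$, noting that $G/G_1=1$. This also shows that these generators are coherent.

Conversely, let $\operatorname{Sh}(G)$ be coherent, and let $\mathcal B$ consist of the $M$ for which $G/M$ is coherent. We need only show that $\mathcal B$ is cofinal. Given $N$, cover $G/N$ by coherent objects. Locally on $N_0$, the section $c_N$ lifts to a section $a$ of one of them. The subobject $G\cdot a$ is a join of coherent subobjects $B$. The restriction $a'$ of $a$ to $a^{-1}(B)$ generates $B$. Thus $N_{a'}\in\mathcal B$ and $N_{a'}\le N$, and the domains of the sections $a'$ cover $N_0$.

(2) If $\operatorname{Coh}(G)$ is Boolean, every coherent object has a Stone frame of subobjects. Conversely, suppose that the frames $D(G_1,N)=\operatorname{Sub}(G/N)$ are Stone. Cover a coherent object $C$ by a finite sum of generators. A coherent subobject of $C$ pulls back to a compact, hence complemented, subobject of this sum. So it is itself complemented.

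(3) By Lemmas 2.5 and 2.6, $f$ is coherent exactly when $f^*(G/N)$ is coherent for all $N\in\mathcal B$. Every coherent object is obtained from the $G/N$ by finite limits, finite sums and quotients of equivalence relations. This gives the first statement.

In the Boolean case, $f^*(G/N)$ has a complemented diagonal. Equalizers of maps into it are therefore complemented, so it is coherent as soon as it is compact. Its frame of subobjects is $D_f(H_1,N)$. ∎

Let $\mathbf{CohSoftGpd}$ consist of the coherent soft groupoids, the coherent functors and all continuous natural transformations.

**Theorem 2.8.** *The assignment $G\mapsto\operatorname{Coh}(G)$ gives a biequivalence*
$$\mathbf{PTop}^{\mathrm{op}}\simeq\mathbf{CohSoftGpd},$$
*where $\mathbf{PTop}$ is the 2-category of all small pretoposes.*

*Proof.* Let $G$ and $H$ be coherent and soft. Then $\operatorname{Coh}(G)$ is a Lindelöf site for $\operatorname{Sh}(G)$, so it is contained in $\operatorname{Sh}(G)_\sigma=\operatorname{Form}(G)$. The same holds for $H$.

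Pretopos functors $\operatorname{Coh}(G)\to\operatorname{Coh}(H)$ correspond to inverse image functors $\operatorname{Sh}(G)\to\operatorname{Sh}(H)$ that preserve coherent objects. By Lemma 1.1, these also preserve $\sigma$-coherent objects. So they correspond to the $\sigma$-functors $\operatorname{Form}(G)\to\operatorname{Form}(H)$ that preserve coherent objects. By Propositions 2.1 and 2.7, these correspond to the coherent functors $H\to G$. Each of the correspondences is an equivalence of groupoids.

Given a small pretopos $\mathcal P$, put $G=\operatorname{Mod}(\mathbf{Set}[\mathcal P]_\sigma)$. Then $\operatorname{Sh}(G)\simeq\mathbf{Set}[\mathcal P]$. Hence $G$ is coherent and $\operatorname{Coh}(G)\simeq\mathcal P$. ∎

### 2.3 Stone Duality for Classical First-Order Logic

In the Boolean case the axioms can be stated entirely within zero-dimensional topology.

**Definition 2.9.** A *localic Stone groupoid* is a localic groupoid $G$ such that:

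1. $G_0$ and $G_1$ are Lindelöf and zero-dimensional;
2. the source map is soft;
3. there is a base $\mathcal B$ of open subgroupoids at the identities, containing $G_1$, such that $D(M,N)$ is Stone for all $M,N\in\mathcal B$.

A morphism $f:H\to G$ is a continuous functor such that $D_f(H_1,N)$ is compact for all $N\in\mathcal B$. Together with continuous natural transformations, these form the 2-category $\mathbf{LocStoneGpd}$.

**Theorem 2.10.** *The assignment $G\mapsto\operatorname{Coh}(G)$ gives a biequivalence*
$$\mathbf{BPTop}^{\mathrm{op}}\simeq\mathbf{LocStoneGpd},$$
*where $\mathbf{BPTop}$ is the 2-category of all small Boolean pretoposes.*

*Proof.* A base at the identities is cofinal, and under (S3) a cofinal family is a base at the identities. By Proposition 2.7, a localic Stone groupoid is therefore a coherent soft groupoid with $\operatorname{Coh}(G)$ Boolean. The morphisms just defined are the coherent functors.

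Conversely, let $G$ be coherent and soft, with $\operatorname{Coh}(G)$ Boolean. It remains to see that $G_1$ is zero-dimensional. By Proposition 1.12 and Lemma 1.10, it has a base of opens $\langle a\mapsto b\rangle$, where $a$ and $b$ are sections of a coherent object. We may take their domains to be clopen. That object has a complemented diagonal, so these opens are clopen. Now apply Theorem 2.8. ∎

**Remark 2.11.** A groupoid with only identity arrows satisfies Definition 2.9 exactly when it is a Stone space, since $D(G_1,G_1)$ is then its frame of opens. Every continuous map of Stone spaces is a morphism. Passing to subobjects of $1$ recovers classical Stone duality.

A profinite group is a localic Stone groupoid. Its map to the point is a transfinite composite of finite coverings, and so it is soft by Lemma 1.4.

Suppose that $G_1$ is a zero-dimensional Polish space, and thus a closed subspace of $\mathbb N^{\mathbb N}$. By Lemmas 1.3 and 1.4, the source map is then soft if and only if it is open. In particular, a closed subgroup of $\operatorname{Sym}(\mathbb N)$ is a soft groupoid. It is Stone exactly when any two of its open subgroups have finitely many double cosets, as happens for the automorphism group of an $\aleph_0$-categorical structure.

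### 2.4 Necessity of the Hypotheses

The theory of $\aleph_1$ distinct constants has no countable models, so its localic Stone groupoid has no points. The next result shows that no other choice of groupoids could keep the whole duality topological. The argument adapts one of Wrigley [8, §2] to coherent morphisms.

**Proposition 2.12.** *Suppose that each small Boolean pretopos $\mathcal P$ is assigned a topological groupoid $G_{\mathcal P}$ and an equivalence $\operatorname{Sh}(G_{\mathcal P})\simeq\mathbf{Set}[\mathcal P]$. Then some pretopos functor $\mathcal P\to\mathcal Q$ is not induced by any continuous functor $G_{\mathcal Q}\to G_{\mathcal P}$. It is not even induced by a span $G_{\mathcal Q}\leftarrow H\to G_{\mathcal P}$ of topological groupoids whose left leg induces an equivalence of toposes.*

*Proof.* Let $\mathcal P$ represent the classical theory of equality, with sort $U$. Let $\lambda$ be an infinite cardinal bounding the fibres of $U$ over the objects of $G_{\mathcal P}$. Let $\mathcal Q$ represent the theory of $\lambda^+$ distinct constants, and consider the evident functor $\mathcal P\to\mathcal Q$.

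Suppose that a span induced it. The groupoid $H$ has an object, since $\mathbf{Set}[\mathcal Q]$ is nondegenerate. That object determines a model of $\mathcal Q$ whose underlying set is a fibre of $U$. This is impossible. ∎

**Proposition 2.13.** *Theorem 2.10 fails if "soft" is replaced by "open" in Definition 2.9, even for profinite groupoids.*

*Proof.* Let $A=D\cup\{\infty\}$ be the one-point compactification of an uncountable discrete set. Put $X=A\times A$, and let $p:X\to B$ be the quotient by the exchange of coordinates. This is an open surjection of Stone spaces. Let $G=(X\times_BX\rightrightarrows X)$.

The restrictions of $G$ to clopen subsets of $X$ form a base at the identities. Their double-coset frames are the frames of opens of clopen subsets of $B$. So $G$ satisfies the weakened definition. By (O3), the functor $G\to B$ induces an equivalence of toposes. If the inverse equivalence were induced by a functor, then $p$ would have a continuous section.

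Suppose that it has one, and let $w\{x,y\}$ be the first coordinate of its value at the unordered pair $\{x,y\}$. After exchanging coordinates if necessary, the set
$$D'=\{d\in D:w\{d,\infty\}=d\}$$
is uncountable. For $d\in D'$, continuity makes $F(d)=\{x:w\{d,x\}\ne d\}$ finite. Choose a countably infinite set $C\subseteq D'$, and then $d'\in D'$ outside $C\cup\bigcup_{d\in C}F(d)$. For every $d\in C$ we have $w\{d,d'\}=d\neq d'$. So $C\subseteq F(d')$, a contradiction. ∎

**Remark 2.14.** Zero-dimensionality of $G_0$ cannot be omitted from Theorems 2.2 and 2.8 either. Let $Y$ be the four-point model of the circle, regarded as a groupoid with only identity arrows. It satisfies all the other axioms. Its connected double cover defines a pretopos functor from finite $\mathbb Z/2$-sets to $\operatorname{Coh}(Y)$, whereas the only functor $Y\to\mathbb Z/2$ gives the trivial cover. In our duality, a distributive lattice is accordingly represented by the kernel pair of the cover of its spectrum given by Lemma 1.7.

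### 2.5 Future work

Two questions are not settled here.

1. For a fixed uncountable bound on the size of the models, Proposition 2.7 describes the morphisms of the topological duality of [1]. We have not found axioms for its objects that are as simple as Definition 2.9. Such axioms would have to force the presence of all models up to the given size.
2. We have considered only invertible 2-cells. Arbitrary natural transformations between interpretations should be described by Moerdijk's completion of a groupoid to a localic category [22]. It would be useful to have axioms for the localic categories that arise in this way from soft groupoids.
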